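# Deflation of random spanning trees by a single swap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin, Clemens, Hoare, Poggi-Corradini, Sit and Tymochko proved that the minimum expected overlap problem for random spanning trees decomposes along homogeneous cores. We prove their core theorem and serial rule in about half a page. The proof moves a little probability from one tree to a neighbouring tree. It uses no duality, submodularity, polytope description or greedy algorithm.

## 1. The theorem

Let $G=(V,E)$ be a finite connected loopless multigraph, and let $\Gamma_G$ be its set of spanning trees, viewed as edge sets. A one-vertex graph has the single spanning tree $\emptyset$.

A *law* is a probability distribution $\mu$ on $\Gamma_G$. Its *usage* is $\eta_\mu(e)=\mathbb P_{T\sim\mu}(e\in T)$. For independent $T,T'\sim\mu$, the expected overlap is

$$
Q(\mu)=\mathbb E\,|T\cap T'|=\sum_{e\in E}\eta_\mu(e)^2. \tag{1}
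$$

By compactness, $Q$ has a minimum, denoted $\operatorname{MEO}(G)$. Laws attaining it are *optimal*. All optimal laws have the same usage $\eta_G$: if two differed in usage, their average would have smaller $Q$, by strict convexity of the square.

- A tree is *fair* if some optimal law gives it positive probability.
- $G$ is *homogeneous* if $\eta_G$ is constant.
- A connected subgraph $H=(V_H,E_H)$ has the *restriction property* if $T\cap E_H\in\Gamma_H$ for every fair tree $T$ of $G$.
- A *homogeneous core* is a connected induced subgraph that has at least one edge, has the restriction property, and is itself homogeneous.

For a connected induced subgraph $H$, the graph $G/H$ is obtained by deleting $E_H$ and identifying $V_H$ to one vertex. Its edge set is $E\setminus E_H$.

**Theorem** ([1, Theorems 5.2 and 5.7], summarized there as Theorems 1.2 and 1.3). *Suppose $E\neq\emptyset$.*

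**(A) Cores.** *Let $\kappa=\min_e\eta_G(e)$. Every connected component $H$ of the subgraph formed by the edges with $\eta_G(e)=\kappa$ and their ends is a homogeneous core.*

**(B) Serial rule.** *Let $H$ be a connected induced subgraph with the restriction property, for example any homogeneous core. Put*
$$\Gamma^*=\{T\in\Gamma_G:T\cap E_H\in\Gamma_H\}.$$

1. *The map $T\mapsto(T\cap E_H,\;T\setminus E_H)$ is a bijection $\Gamma^*\to\Gamma_H\times\Gamma_{G/H}$. Thus a law $\mu$ on $\Gamma^*$ has marginals $\mu_H$ and $\mu_{G/H}$. Their usages are the restrictions of $\eta_\mu$.*
2. *A law on $\Gamma_G$ is optimal if and only if it is supported on $\Gamma^*$ and both marginals are optimal. In particular, every coupling of optimal laws for $H$ and $G/H$ is optimal for $G$.*
3. *$\operatorname{MEO}(G)=\operatorname{MEO}(H)+\operatorname{MEO}(G/H)$, and $\eta_G$ restricts to $\eta_H$ and $\eta_{G/H}$.*

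In [1], the optimal usage is also described as the extremal density of a modulus problem. The appendix checks that the two descriptions agree. The proof of the theorem does not use this.

## 2. Previous proofs and what is new

As Truong and Poggi-Corradini [10] observe, deflation gives the principal partition of the graphic matroid (see [2, 7]), and $\eta_G$ is Fujishige's lexicographically optimal base [6]. Harb, Quanrud and Chekuri [8] identify this base with Thorup's ideal loads [9]. The three most direct routes to the theorem that I know are the following.

**Modulus [1].** Fulkerson duality and an imported Karush–Kuhn–Tucker theorem show that fair trees are minimum spanning trees for $\eta_G$. An edge exchange then gives the restriction property. Homogeneity comes from a separate variance criterion. Part (B) is assembled from an abstract serial rule and two structural results about trees. This approach is extended to matroids in [10].

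**The base polytope [6].** Fujishige transfers weight between two coordinates of a point in the polytope defined by the rank inequalities. Submodularity makes the tight sets a lattice, which determines the feasible transfers. Applying the result to laws on trees uses Edmonds' polytope theorem [5].

**The greedy vertex [3, §3.2].** This is the shortest earlier argument that I know for the key step. Chakrabarty, Jain and Kothari sort the coordinates, construct the greedy vertex, apply the first-order optimality inequality to it, and sum by parts. This gives rank equality on every sublevel set. For graphs, Kruskal's algorithm supplies the greedy vertex, so the polytope theorem can be avoided.

The last two routes end with rank equalities. One must still translate these into the restriction property, and prove inducedness, homogeneity and (B).

**What is new here is the proof, not the statement.** It makes two simplifications.

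1. *The exchange is made in the law itself.* Moving mass from $T$ to $T-f+e$ is visibly feasible and changes only two terms of (1). This gives the restriction property directly. It needs no dual problem, rank function, lattice of tight sets, minimum spanning tree or summation by parts.
2. *The serial rule is proved first.* It does not need homogeneity, and it shows that $\eta_H$ is a restriction of $\eta_G$. Homogeneity of the core is then immediate, so no homogeneity criterion is needed.

The ingredients are classical. The tree exchange also appears in [1], and the two-coordinate transfer is Fujishige's. Exchanges within a convex combination are a standard algorithmic device, used for example by Cunningham [4].

## 3. Proof of the theorem

**Proof of (B).** Let $S\in\Gamma_H$ and $R\subseteq E\setminus E_H$. Since $S$ connects $V_H$, the set $S\cup R$ connects all vertices of $G$ exactly when $R$ connects all vertices of $G/H$. Since $|S|=|V_H|-1$, we have $|S\cup R|=|V|-1$ exactly when $|R|=|V_{G/H}|-1$. Therefore

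$$S\cup R\in\Gamma_G\iff R\in\Gamma_{G/H}.$$

This gives the bijection. Whether an edge lies in $S\cup R$ depends only on the corresponding coordinate, so statement 1 follows.

By (1), every law $\mu$ on $\Gamma^*$ now satisfies

$$Q(\mu)=Q(\mu_H)+Q(\mu_{G/H}).$$

Every pair of marginals occurs, by taking their product. So the minimizers among laws on $\Gamma^*$ are exactly those with both marginals optimal. By the restriction property, every optimal law for $G$ is supported on $\Gamma^*$. Statements 2 and 3 follow. ∎

**Proof of (A).** Write $\eta=\eta_G$. By construction, $H$ is connected and has an edge. Let $\mu$ be optimal, let $\mu(T)>0$, and let $e\in E_H$. We claim that the path in $T$ joining the ends of $e$ lies in $H$.

If not, let $f$ be its first edge outside $H$. Then $f$ has an end in $V_H$, so $\eta(f)>\kappa=\eta(e)$ by the definition of $H$. Move probability $\delta$ from $T$ to the spanning tree $T-f+e$, where

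$$0<\delta<\min\{\mu(T),\ \eta(f)-\eta(e)\}.$$

Only the usages of $e$ and $f$ change, so $Q$ changes by

$$
(\eta(e)+\delta)^2+(\eta(f)-\delta)^2-\eta(e)^2-\eta(f)^2
=2\delta\bigl(\delta+\eta(e)-\eta(f)\bigr)<0. \tag{2}
$$

This contradicts optimality and proves the claim.

The forest $T\cap E_H$ therefore joins the ends of every edge of the connected graph $H$, so it is a spanning tree of $H$. This is the restriction property.

An edge outside $H$ with both ends in $V_H$ would consequently lie in no fair tree. Its usage would be $0$, hence minimal, so it would belong to $H$ after all. Thus $H$ is induced.

Finally, (B) gives $\eta_H=\eta|_{E_H}\equiv\kappa$, so $H$ is homogeneous. ∎

This completes the proof of the theorem.

**Remark (weights).** For real weights $\sigma(e)>0$, the objective is $\sum_e\eta_\mu(e)^2/\sigma(e)$. Define homogeneity and $H$ using $p=\eta/\sigma$ in place of $\eta$. The change in (2) becomes
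$$2\delta\bigl(p(e)-p(f)\bigr)+\delta^2\bigl(\sigma(e)^{-1}+\sigma(f)^{-1}\bigr),$$
which is negative for small $\delta>0$. The rest of the proof is unchanged, so no approximation by multigraphs is needed.

## 4. Consequences

We first recover the remaining deflation results of [1, §§5.2–5.3]. Write $x(F)=\sum_{e\in F}x(e)$. For a connected graph $K$ with an edge, put
$$\theta(K)=\frac{|E_K|}{|V_K|-1}.$$

Starting from $G_1=G$, choose a core $H_i$ of $G_i$ as in (A) and set $G_{i+1}=G_i/H_i$. Each step reduces the number of vertices, so after some number $s$ of steps one vertex remains. The sets $E_{H_1},\dots,E_{H_s}$ partition $E$.

**Corollary 1 (complete deflation).** *We have $\eta_G=1/\theta(H_i)$ on $E_{H_i}$, and*
$$
\theta(H_1)\ge\dots\ge\theta(H_s),\qquad
\operatorname{MEO}(G)=\sum_{i=1}^s\frac{(|V_{H_i}|-1)^2}{|E_{H_i}|}.
$$
*The optimal laws for $G$ are exactly the laws of unions $T_1\cup\dots\cup T_s$, where each $T_i$ is a random spanning tree of $H_i$ with constant usage. The $T_i$ may be coupled arbitrarily.*

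**Proof.** Every usage vector on a graph $K$ sums to $|V_K|-1$. If $K$ is homogeneous, it follows that $\eta_K\equiv1/\theta(K)$. By (1), its optimal laws are then exactly those with constant usage. Now apply (B) repeatedly. The number $1/\theta(H_i)$ is the minimum of $\eta_G$ on the edges of $G_i$, so it is nondecreasing in $i$. ∎

**Corollary 2 (densest subgraphs).** *Among connected subgraphs with an edge, each core $H$ from (A) maximizes $\theta$, and every maximizer is a homogeneous core. If $G$ is not homogeneous, then*
$$\theta(G/H)<\theta(G)<\theta(H).$$

**Proof.** Corollary 1 gives $\kappa=1/\theta(H)>0$. For any connected subgraph $K$ with an edge and any optimal law $\mu$,
$$
\kappa|E_K|\le\eta_G(E_K)=\mathbb E_{T\sim\mu}|T\cap E_K|\le|V_K|-1.
$$
Hence $\theta(K)\le\theta(H)$. If equality holds, then $\eta_G\equiv\kappa$ on $E_K$ and $K$ has the restriction property. An edge outside $K$ with both ends in $V_K$ would have usage $0<\kappa$, so $K$ is induced. By (B), it is homogeneous.

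Finally, $1/\theta(H)$, $1/\theta(G)$ and $1/\theta(G/H)$ are the averages of $\eta_G$ over $E_H$, $E$ and $E\setminus E_H$, respectively. These are strictly increasing when $\eta_G$ is not constant. ∎

The same swap also proves the polytope theorem that the base polytope route takes as an input. Let $E[U]$ denote the set of edges with both ends in $U$.

**Proposition 3** (Edmonds [5]). *Suppose $z\in\mathbb R_{\ge0}^E$ satisfies $z(E)=|V|-1$ and $z(E[U])\le|U|-1$ for every nonempty $U\subseteq V$. Then $z$ is the usage of a law on $\Gamma_G$.*

**Proof.** Choose $\mu$ minimizing $\sum_e(\eta_\mu(e)-z(e))^2$, and put $p=\eta_\mu-z$. Suppose $p\ne0$. Since $p(E)=0$, the minimum of $p$ is negative. Let $H$ be a component of the subgraph formed by the edges attaining this minimum.

The swap in Section 3 changes the present objective by $2\delta(\delta+p(e)-p(f))$. The same argument, with $p$ in place of $\eta$, therefore shows that $T\cap E_H\in\Gamma_H$ whenever $\mu(T)>0$. Hence
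$$z(E[V_H])\ge z(E_H)>\eta_\mu(E_H)=|V_H|-1,$$
a contradiction. ∎

## Appendix. Agreement with the modulus description

Let
$$A=\{\rho\in\mathbb R^E_{\ge0}:\rho(T)\ge1\text{ for all }T\in\Gamma_G\}.$$
Let $B$ be the set of $y\in\mathbb R^E_{\ge0}$ with $\langle y,\rho\rangle\ge1$ for every extreme point $\rho$ of $A$. The extremal density $\eta^*$ of [1] is the point of $B$ with least Euclidean norm. We check that it equals $\eta=\eta_G$.

A linear function bounded below on a nonempty polyhedron in the nonnegative orthant attains its minimum at an extreme point. So every $y\in B$ satisfies $\langle y,\rho\rangle\ge1$ for all $\rho\in A$. Also $\eta\in B$, because $\langle\eta,\rho\rangle=\mathbb E\,\rho(T)\ge1$ for $\rho\in A$ and $T$ drawn from an optimal law.

Put $m=\|\eta\|^2>0$. For each spanning tree $T$ and $0\le\delta\le1$, the vector $\eta+\delta(\mathbf 1_T-\eta)$ is a usage vector. Its squared norm is therefore smallest at $\delta=0$, and differentiating gives $\eta(T)\ge m$. Thus $\eta/m\in A$.

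Every $y\in B$ consequently has $\langle y,\eta\rangle\ge m$, which gives
$$\|y\|^2\ge m+\|y-\eta\|^2.$$
Hence $\eta^*=\eta_G$. ∎
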